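\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}

\title{Poissonian Intertwining for Superprocesses:\\ the Admissible Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

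\begin{document}
\maketitle

\begin{abstract}
Foucart and H\'enard proved that, for every $\lambda>0$, a continuous-state branching process is intertwined with a two-type branching process through the Poisson kernel with parameter $\lambda x$. We extend this theorem to superprocesses and find its exact range of validity. The motion is any conservative Borel right process, the branching may be non-local and explosive, and the intensity $\lambda$ is any positive Borel function, bounded or not. We show that a Poissonian decomposition with intensity $\lambda$ exists if and only if $\lambda$ is the ratio of two positive functions, each of them a difference of bounded $1$-excessive functions of the motion. In particular, the answer does not depend on the branching mechanism. For one-dimensional super-Brownian motion, the admissible intensities are the positive differences of convex functions. We also show that the skeleton can be chosen autonomous if and only if $\lambda$ is finely continuous and superharmonic for the cumulant semigroup.
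\end{abstract}

\section{Introduction}

A skeleton decomposition couples a continuous branching population $X$ with a particle system $L$ in such a way that, given the past of $X$, the particles alive at time $t$ form a Poisson measure with intensity $\lambda X_t$. If $P_t$ and $Q_t$ are the semigroups of $(X,L)$ and $X$, and $\Lambda$ is the Poisson kernel, this property is expressed by the intertwining
\begin{equation}\label{eq:inter}
\Lambda P_t=Q_t\Lambda,\qquad t\geq0,
\end{equation}
see Rogers and Pitman \cite{RP}. The purpose of this paper is to determine all the functions $\lambda$ for which such a coupling exists, when $X$ is a superprocess and $(X,L)$ is required to have the branching property.

Consider first a continuous-state branching process (CSBP) with mechanism $\psi$, and let $\rho$ be the largest root of $\psi$. The choice $\lambda=\rho$ gives the prolific individuals of Bertoin et al.\ \cite{BFM}. The range $\lambda\geq\rho$ appears in Duquesne and Winkel \cite{DW} and Fekete et al.\ \cite{FFK}. Foucart and H\'enard \cite[Theorem 3.4]{FH} established \eqref{eq:inter} for every $\psi$ and every $\lambda>0$. They discovered that the values $\lambda<\rho$ become accessible once the continuous mass is allowed to give birth to particles. This idea is our starting point. Branching processes with one continuous and one discrete type are also studied by Chen and Li \cite{CL}.

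In the spatial setting, with a motion generated by $\sA$, skeletons go back to Evans and O'Connell \cite{EO} and Engl\"ander and Pinsky \cite{EP}. General local mechanisms are treated by Berestycki et al.\ \cite{BKM}, Kyprianou et al.\ \cite{KPR} and Eckhoff et al.\ \cite{EKW}, and certain non-local ones by Murillo-Salas and P\'erez \cite{MP} and Fekete et al.\ \cite{FPPP}. In these works the intensity solves $\sA\lambda=\psi(\lambda)$ in a suitable sense. Closest to us, Fleischmann and Swart \cite[Theorem 6]{FS} embed a particle system for every $\lambda>0$ in the domain of $\sA$ such that $\sA\lambda\leq\psi(\lambda)$, when the motion is Feller on a compact space and $\psi$ is quadratic. In \cite[Section 1.7]{FS} they suggest constructing a joint Markov evolution, and they leave open the case of general Hunt motions with measurable coefficients. Related Poisson representations are given by Kurtz and Rodrigues \cite{KR}. These results provide sufficient conditions on $\lambda$. We are not aware of an earlier characterisation.

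Our results are stated in Section \ref{sec:main}. Theorem \ref{thm:main} gives a necessary and sufficient condition on $\lambda$, with no prior assumption of boundedness or regularity. The condition involves only the motion. It always holds for constant functions, and the theorem of Foucart and H\'enard corresponds to a state space reduced to one point. The decompositions are built in Theorem \ref{thm:construction} from a killed version of the motion, a device suggested by the pruning of L\'evy trees, see Abraham et al.\ \cite{ADV}. Theorem \ref{thm:auto} identifies the intensities that admit an autonomous skeleton. These three theorems concern transition semigroups. We obtain path regularity and the Poisson property at stopping times under Feller assumptions only, see Corollary \ref{cor:feller}; this covers all CSBPs with finitely many types. Definitions are collected in Section \ref{sec:prelim} and the proofs occupy Sections \ref{sec:construction} to \ref{sec:rest}.

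\medskip
\noindent\textbf{Notation.} Let $E$ be a Lusin space. We denote by $B_+$ the set of bounded non-negative Borel functions on $E$, by $B_{++}$ the subset of those with positive infimum, and by $\|\cdot\|$ the supremum norm. The prefix ``bp'' refers to bounded pointwise convergence. The space of finite measures on $E$ is $M$, and $\mu(f):=\int f\dd\mu$. For a point measure $n=\sum_i\delta_{x_i}$ and $r:E\to[0,1]$, we put $r^n:=\prod_ir(x_i)$. We write $\lambda_k:=\lambda\wedge k$. The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Superprocesses}
Let $\xi$ be a conservative Borel right process on $E$, with laws $\mathbf P_x$ and semigroup $(\Pi_t)$, see \cite{Sharpe}. A Borel function $h$ is \emph{finely continuous} if $h(\xi)$ is a.s.\ right-continuous. For $f\in B_+$, and with $\nu_x:=\nu(\{x\})\wedge1$, the branching mechanism is
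\begin{equation}\label{eq:psi}
\psi(f)(x):=\frac{\sigma^2(x)}2f(x)^2-\gamma(x)f(x)-\kappa(x)-\eta f(x)+\int\big(e^{-\nu(f)}-1+\nu_xf(x)\big)H(x,\dd\nu).
\end{equation}
Here $\sigma$, $\gamma$ and $\kappa\geq0$ are bounded Borel functions, $\eta$ is a bounded kernel on $E$, and $H$ is a kernel from $E$ to $M\setminus\{0\}$ such that
\[
\sup_x\int1\wedge\big(\nu(\{x\})^2+\nu(E\setminus\{x\})\big)H(x,\dd\nu)<\infty .
\]
If $E$ is a single point, \eqref{eq:psi} is the general mechanism of a CSBP.

The mass of $\{\nu(1)>1\}$ under $H(x,\cdot)$ is bounded in $x$. On $\{\nu(1)\leq1\}$, the integrand in \eqref{eq:psi} equals $(e^{-\nu(f)}-1+\nu(f))-\nu(f\ind_{E\setminus\{x\}})$, and the integral of $\nu(1)^2+\nu(E\setminus\{x\})$ is bounded in $x$. It follows that $\psi$ is bp-continuous on $B_+$, that it is Lipschitz for $\|\cdot\|$ on each set $\{\eps\leq f\leq a\}$ with $\eps>0$, and that for some $c>0$, fixed from now on,
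\begin{equation}\label{eq:growth}
-c(1+\|f\|)\leq\psi(f)\leq c(1+\|f\|)^2 .
\end{equation}
Solutions of integral equations are always understood to be non-negative, Borel in $(t,x)$, and bounded on bounded time intervals.

\begin{prop}\label{prop:super}
For $f\in B_{++}$, the equation
\begin{equation}\label{eq:V}
V_tf=\Pi_tf-\int_0^t\Pi_s\psi(V_{t-s}f)\dd s
\end{equation}
has a unique solution, and $V_tf\leq(1+\|f\|)e^{ct}-1$. There is a sub-Markov semigroup $(Q_t)$ on $M$ such that $\int Q_t(\mu,\dd\nu)e^{-\nu(f)}=e^{-\mu(V_tf)}$.
\end{prop}

This is classical under a first moment assumption, see Li \cite[Chapter 2]{Li}. The general case is a by-product of Section \ref{sec:construction}. We call $(Q_t)$ the semigroup of the $(\xi,\psi)$-\emph{superprocess}. The last formula extends $V_t$ to a non-decreasing bp-continuous map on $B_+$, which still solves \eqref{eq:V}. In particular
\begin{equation}\label{eq:VPi}
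\|V_tf-\Pi_tf\|\leq C(1+\|f\|)^2\,t,\qquad f\in B_+,\ t\leq1 .
\end{equation}
For unbounded $\lambda$, we set $V_t\lambda:=\sup_kV_t\lambda_k$. Sub-Markov semigroups are completed by a cemetery point $\Delta$.

\subsection{Poissonian decompositions}
Fix a Borel function $\lambda:E\to(0,\infty)$. Let $S$ be the set of pairs $(\mu,n)$, where $\mu\in M$ and $n$ is a point measure with $n(1/\lambda)<\infty$. When $\lambda$ is bounded, this just means that $n$ is finite. We regard $S$ as a measurable subset of $M\times M$ through $(\mu,n)\mapsto(\mu,n/\lambda)$. If $\mathrm{Poi}(\lambda\mu)$ is the law of the Poisson measure with intensity $\lambda(x)\mu(\dd x)$, then
\[
\Lambda(\mu,\cdot):=\delta_\mu\otimes\mathrm{Poi}(\lambda\mu)
\]
is a Markov kernel from $M$ to $S$. Finite measures on $S$ are determined by the functions
\[
e_{f,g}(\mu,n):=e^{-\mu(f)}(1-g/\lambda)^n,\qquad(f,g)\in\cT:=\{(f,g)\in B_+^2:\ g\leq\lambda\}.
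\]
They are bp-continuous in $(f,g)$. We set $e_{f,g}(\Delta):=0$.

\begin{defi}\label{def}
A \emph{Poissonian decomposition with intensity $\lambda$} is a sub-Markov semigroup $(P_t)$ on $S$ with the following properties.
\begin{itemize}
\item[(a)] (Branching.) For $(f,g)\in\cT$, one has $P_te_{f,g}=e_{u_t(f,g),v_t(f,g)}$, where $(u_t(f,g),v_t(f,g))\in\cT$ is Borel in $(t,x)$.
\item[(b)] (Intertwining.) $\Lambda P_t=Q_t\Lambda$ for all $t\geq0$.
\item[(c)] (Normality.) For all large integers $k$, $u_t(0,\lambda_k)\to0$ and $v_t(0,\lambda_k)\to\lambda_k$ pointwise as $t\to0$.
\end{itemize}
The associated Markov process is denoted by $(X,L)$, and $L$ is called the \emph{skeleton}. The skeleton is \emph{autonomous} if $u_t(0,g)=0$ for all $t$ and $g$.
\end{defi}

Since $\Lambda e_{f,g}(\mu)=e^{-\mu(f+g)}$, property (b) is equivalent, under (a), to
\begin{equation}\label{eq:sum}
u_t(f,g)+v_t(f,g)=V_t(f+g).
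\end{equation}
For bounded $\lambda$, property (c) only says that mass does not produce particles instantly, and that a particle does not vanish instantly. Some such condition is needed. Indeed $u_t=V_t(f+g)$, $v_t=0$ for $t>0$ always satisfies (a) and (b); it amounts to drawing a fresh Poisson sample at every time.

An autonomous skeleton is a branching particle system in its own right, whose generating functional is $(1-V_tg/\lambda)^n$.

\subsection{Differences of excessive functions}
Recall that $\varphi\geq0$ is $1$-excessive if $e^{-t}\Pi_t\varphi\uparrow\varphi$ as $t\downarrow0$. For bounded Borel $\varphi$, the process $e^{-t}\varphi(\xi_t)$ is then a c\`adl\`ag supermartingale. Set
\[
\cE:=\{\varphi_1-\varphi_2:\ \varphi_1,\varphi_2\in B_+\text{ are $1$-excessive}\}.
\]
This space contains the constants and the range of the resolvent on bounded Borel functions. We need two standard facts.

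\begin{lem}\label{lem:E}
\emph{(1)} Let $h\in B_+$ satisfy $h\leq\Pi_sh+Cs$ for all $s\geq0$. Then $\hat h:=\lim_{s\downarrow0}\Pi_sh$ exists, $\hat h\geq h$, $\hat h\in\cE$, and $h(\xi_s)\to\hat h(x)$ in $\mathbf P_x$-probability as $s\downarrow0$.

\emph{(2)} The space $\cE$ is an algebra.
\end{lem}
\begin{proof}
(1) The function $\varphi:=C+\|h\|-h$ satisfies $\Pi_s\varphi\leq\varphi+Cs\leq e^s\varphi$. Hence $e^{-s}\Pi_s\varphi$ increases, as $s\downarrow0$, to a $1$-excessive function $\hat\varphi\leq\varphi$. Along any sequence $s_j\downarrow0$, the bounded reversed supermartingale $e^{-s_j}\varphi(\xi_{s_j})$ converges a.s. Its limit is constant by Blumenthal's law, and so equals $\hat\varphi(x)$.

(2) Let $\varphi\in B_+$ be $1$-excessive. Then $h:=\|\varphi\|-\varphi$ satisfies the assumption of (1), and so does $h^2$ by Jensen's inequality. As $h^2$ is finely continuous, (1) gives $h^2\in\cE$. Thus $\varphi^2\in\cE$, and we conclude by polarisation.
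\end{proof}

\section{Main results}\label{sec:main}

\begin{theo}[Admissible intensities]\label{thm:main}
For a Borel function $\lambda:E\to(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[i)] The $(\xi,\psi)$-superprocess has a Poissonian decomposition with intensity $\lambda$.
\item[ii)] There are strictly positive functions $h_1,h_2\in\cE$ such that $\lambda=h_1/h_2$.
\end{itemize}
In this case, if $(X,L)$ has initial law $\Lambda(\mu,\cdot)$, then:
\begin{enumerate}
\item The process $X$ is a $(\xi,\psi)$-superprocess started from $\mu$.
\item For each $t\geq0$, on $\{X_t\neq\Delta\}$, the law of $L_t$ given $(X_s,s\leq t)$ is $\mathrm{Poi}(\lambda X_t)$.
\end{enumerate}
\end{theo}

Theorem \ref{thm:main} is proved in Section \ref{sec:proofmain}. The functions $h_1$ and $h_2$ need not be bounded away from zero, so that $\lambda$ and $1/\lambda$ may both be unbounded. Here are two cases in which ii) can be made explicit.

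\begin{cor}[Two examples]\label{cor:examples}
Let $\psi$ be any mechanism.
\begin{enumerate}
\item If $\xi$ is a Brownian motion on $\R$, a decomposition with intensity $\lambda$ exists if and only if $\lambda$ is a difference of two convex functions.
\item If $\xi_t=\xi_0+t$ on $\R_+$, it exists if and only if $\lambda$ is right-continuous and, for each $t\geq0$, has bounded variation on some interval $[t,t+\eps]$ with $\eps>0$.
\end{enumerate}
\end{cor}

For a local mechanism, the second case describes a CSBP, possibly in a varying environment, that is sampled with a time-dependent intensity $\lambda(t)$.

We next describe the construction. A \emph{pruning} is a semigroup of kernels $(R_t)$ on $E$, Borel in $(t,x)$, with $R_0=I$ and $R_t\leq\Pi_t$. Let $D\subset E\times E$ be a Borel set containing the diagonal, with sections $D_x:=\{x':(x,x')\in D\}$. For bounded $\lambda$ and $(f,g)\in\cT$, put
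\[
\psi^D(f,g)(x):=\psi\big(f+g+(\lambda-g)\ind_{D_x}\big)(x).
\]
The basic choice is $D=E\times E$, for which $\psi^D(f,g)=\psi(\lambda+f)$. We shall take for $D$ the diagonal when dealing with unbounded intensities, because $\psi^D(f,g)(x)$ then depends on $\lambda$ only through $\lambda(x)$. For local mechanisms, $D$ plays no role.

\begin{theo}[Construction by pruning]\label{thm:construction}
Let $\lambda$ be bounded and let $(R_t)$ be a pruning such that
\begin{equation}\label{eq:super}
R_t\lambda-\int_0^tR_s\psi^D(0,0)\dd s\leq\lambda,\qquad t\geq0 .
\end{equation}
Then there is a sub-Markov semigroup on $S$ satisfying \emph{(a)} and \emph{(b)} such that, for $f\in B_{++}$, the pair $(u_t,v_t)$ is the unique $\cT$-valued solution of \eqref{eq:sum} and
\begin{equation}\label{eq:v}
v_t=R_tg-\int_0^tR_s\big[\psi(u_{t-s}+v_{t-s})-\psi^D(u_{t-s},v_{t-s})+\psi^D(0,0)\big]\dd s .
\end{equation}
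If $\lambda$ is finely continuous and $R_t1\to1$ pointwise as $t\to0$, it also satisfies \emph{(c)}.
\end{theo}

The proof is in Section \ref{sec:construction}. The remaining statements, together with Corollary \ref{cor:examples}, are proved in Section \ref{sec:rest}.

\begin{theo}[Autonomous skeletons]\label{thm:auto}
Let $\lambda:E\to(0,\infty)$ be Borel. There is a Poissonian decomposition with intensity $\lambda$ and an autonomous skeleton if and only if $\lambda$ is finely continuous and $V_t\lambda\leq\lambda$ for all $t\geq0$.
\end{theo}

Thus, for every admissible $\lambda$ that is not superharmonic for $(V_t)$, the skeleton necessarily fails to be autonomous.

\begin{cor}[The Feller case]\label{cor:feller}
Assume that $E$ is compact and metrisable, that $(\Pi_t)$ is Feller with generator $\sA$, and that $\psi(f)$ is continuous for every continuous $f\geq0$. Let $\lambda>0$ belong to the domain of $\sA$, and let $\theta\geq0$ be a continuous function such that
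\[
d:=\psi(\lambda)-\sA\lambda+\theta\lambda\geq0 .
\]
Take $D=E\times E$ and let $(R_t)$ be generated by $\sA-\theta$. Then Theorem \ref{thm:construction} yields a Poissonian decomposition which is Feller. Let $(X,L)$ be its c\`adl\`ag version started from $\Lambda(\mu,\cdot)$, and $(\cF^X_t)$ the usual augmentation of the filtration of $X$. For every $(\cF^X_t)$-stopping time $\tau$, the law of $L_\tau$ given $\cF^X_\tau$ is $\mathrm{Poi}(\lambda X_\tau)$ on $\{\tau<\infty,X_\tau\neq\Delta\}$.
\end{cor}

A possible choice is always $\theta=(\sA\lambda-\psi(\lambda))^+/\lambda$. If $E$ is finite, the assumptions hold for every $\psi$ and every $\lambda$. With $r_t:=1-v_t/\lambda$, equations \eqref{eq:sum} and \eqref{eq:v} are the mild form of
\begin{align*}
\partial_tu&=\sA u-\big[\psi(\lambda+u)-\psi(\lambda)\big]+\theta\lambda(1-r),\\
\partial_t(\lambda r)&=(\sA-\theta)(\lambda r)+\psi\big(u+\lambda(1-r)\big)-\psi(u+\lambda)+d .
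\end{align*}
The mass therefore branches according to the Esscher transform $\psi(\lambda+\cdot)-\psi(\lambda)$. Each unit of mass creates particles at rate $\theta\lambda$, and particles die without offspring at rate $d/\lambda$. With the choice of $\theta$ above, births take place on $\{\sA\lambda>\psi(\lambda)\}$ and deaths on $\{\sA\lambda<\psi(\lambda)\}$. The two regimes of \cite{FH} then coexist in a single process.

\begin{rem}[One-type CSBPs]
Let $E$ be a single point and $\theta=\psi(\lambda)^-/\lambda$. If $\kappa=0$, the system above is the one given by the joint mechanism of \cite[Corollary 3.2]{FH}, and we recover \cite[Theorem 3.4]{FH}. If $\kappa>0$, the killing is carried by the mass in \cite{FH}. That variant is obtained by decomposing $\psi+\kappa$ with the same $\theta$, and then killing the process at rate $\kappa X_t$. The freedom in the choice of $\theta$ shows that decompositions are not unique.
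\end{rem}

\section{Proofs of Proposition \ref{prop:super} and Theorem \ref{thm:construction}}\label{sec:construction}

In this section $\lambda$ is bounded and \eqref{eq:super} holds. We first rewrite the equations so that all their terms are non-negative. We then solve them by monotone iteration, and check that the iterates are generating functionals.

A \emph{positive series} in a function $p\geq0$ is an expression $\sum_{j\geq0}G_j(p^{\otimes j})$, where each $G_j$ is a non-negative measure on $E^j$, possibly depending measurably on parameters such as $(t,x)$. Series in a pair of functions are defined by replacing $E$ with two disjoint copies of $E$. Positive series are stable under sums, products, composition and integration of the parameters.

\begin{lem}\label{lem:series}
Let $a>0$ and $\Gamma(f):=\beta f-\psi(f)$. For all large $\beta$, the following holds. For each $y\in B_+$ with $y\leq a$, the map
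\[
G_y(p):=\Gamma(y)-\Gamma(y-p),\qquad0\leq p\leq y,
\]
is a positive series in $p$, and its coefficients are non-increasing in $y$. In particular, on $\{0\leq f\leq a\}$, the map $\Gamma$ is non-negative and non-decreasing, and its increments $\Gamma(f+p)-\Gamma(f)$, $p\geq0$, are non-increasing in $f$.
\end{lem}
\begin{proof}
By \eqref{eq:psi}, at the point $x$,
\begin{align*}
G_y(p)={}&\Big[\beta+\gamma-\sigma^2y-\int\nu_x(1-e^{-\nu(y)})H(x,\dd\nu)\Big]p+\frac{\sigma^2}2p^2+\eta p\\
&+\int e^{-\nu(y)}\big(e^{\nu(p)}-1-\nu_xp(x)\big)H(x,\dd\nu).
\end{align*}
The integral in the bracket is bounded uniformly in $x$ and $y\leq a$, so the bracket is non-negative for large $\beta$. The last integrand is a positive series because $\nu\geq\nu_x\delta_x$. Finally $\Gamma(0)=\kappa\geq0$.
\end{proof}

Let $(u,v)\in\cT$ with $u+v+\lambda\leq a$. For given $x$, write $y:=u+v$ and $y':=y+(\lambda-v)\ind_{D_x}\geq y$. Define, at the point $x$,
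\[
\Gamma_c(u,v):=\Gamma(y')-\Gamma(\lambda\ind_{D_x}),\qquad\Gamma_d(u,v):=\Gamma(y)-\Gamma_c(u,v).
\]
For $0\leq p\leq u$ and $0\leq z\leq v$, one has
\begin{equation}\label{eq:increments}
\begin{aligned}
\Gamma_c(u,v)-\Gamma_c(u-p,v-z)&=G_{y'}(p+z\ind_{D_x^c}),\\
\Gamma_d(u,v)-\Gamma_d(u-p,v-z)&=G_y(p+z)-G_{y'}(p+z\ind_{D_x^c}).
\end{aligned}
\end{equation}
Both are positive series in $(p,z)$, since the coefficients of $G_y$ dominate those of $G_{y'}$. So $\Gamma_c$ and $\Gamma_d$ are non-decreasing. As $\Gamma_c(0,0)=0$, $\Gamma_d(0,0)=\kappa$ and $\Gamma(y)\leq\Gamma(y')$, we get
\begin{equation}\label{eq:bounds}
\Gamma_c\geq0,\qquad0\leq\Gamma_d\leq\beta\lambda-\psi^D(0,0).
\end{equation}

Put $R^\beta_t:=e^{-\beta t}R_t$ and $\Pi^\beta_t:=e^{-\beta t}\Pi_t$. For any pruning, including $\Pi$, Fubini's theorem gives the following, where each relation is meant for all $t\geq0$:
\begin{align}
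y_t=R_ty_0+\int_0^tR_s\phi_{t-s}\dd s\ &\Longleftrightarrow\ y_t=R^\beta_ty_0+\int_0^tR^\beta_s(\phi_{t-s}+\beta y_{t-s})\dd s,\label{eq:shift}\\
R_ty+\int_0^tR_s\phi\,\dd s\leq y\ &\Longrightarrow\ R^\beta_ty+\int_0^tR^\beta_s(\phi+\beta y)\dd s\leq y.\label{eq:shift2}
\end{align}
In \eqref{eq:shift2}, if $d_t\geq0$ is the gap in the first inequality, the gap in the second one is $e^{-\beta t}d_t+\beta\int_0^te^{-\beta s}d_s\dd s$. By \eqref{eq:shift}, the requirement that $u+v$ solves \eqref{eq:V} from $f+g$ and that \eqref{eq:v} holds is equivalent to
\begin{equation}\label{eq:system}
\begin{aligned}
u_t&=\Pi^\beta_tf+(\Pi^\beta_t-R^\beta_t)g+\int_0^t\big[\Pi^\beta_s\Gamma_c+(\Pi^\beta_s-R^\beta_s)\Gamma_d\big](u_{t-s},v_{t-s})\dd s,\\
v_t&=R^\beta_tg+\int_0^tR^\beta_s\Gamma_d(u_{t-s},v_{t-s})\dd s .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:solve}
Let $(f,g)\in\cT$ with $f\in B_{++}$. Equation \eqref{eq:V} has a unique solution, and the system \eqref{eq:sum}, \eqref{eq:v} has a unique $\cT$-valued solution. The latter is non-decreasing in $(f,g)$, one has $u_t\in B_{++}$, and
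\begin{equation}\label{eq:flow}
(u_{s+t},v_{s+t})=(u_s,v_s)\circ(u_t,v_t).
\end{equation}
For two such pairs,
\begin{equation}\label{eq:equi}
|u_t(f,g)-u_t(f',g')|+|v_t(f,g)-v_t(f',g')|\leq V_t(f\vee f'+g\vee g')-V_t(f\wedge f'+g\wedge g').
\end{equation}
Finally, $V_t$ is bp-continuous on $\{f\geq\eps\}$ for each $\eps>0$.
\end{lem}
\begin{proof}
Fix $T>0$ and $\ell_0\geq\|f+g\|$. Set $\ell_t:=(1+\ell_0)e^{ct}-1$ and choose $\beta$ as in Lemma \ref{lem:series} with $a=\ell_T+\|\lambda\|$. On $[0,T]$, the right-hand side of \eqref{eq:system} is a non-decreasing map on the set
\[
\{u_t\geq0,\quad0\leq v_t\leq\lambda,\quad u_t+v_t\leq\ell_t\}.
\]
It also preserves this set. The bound on $v_t$ follows from \eqref{eq:bounds}, \eqref{eq:super} and \eqref{eq:shift2}. The bound on $u_t+v_t$ follows from $\Gamma(\ell_t)\leq\beta\ell_t+\ell_t'$, see \eqref{eq:growth}. The iterates $(u^{(j)},v^{(j)})$ started from $(0,0)$ therefore increase. By bp-continuity their limit solves \eqref{eq:system}, and it is non-decreasing in $(f,g)$. Moreover $u_t\geq e^{-\beta t}\inf f$. Taking $g=0$, the sum $u+v$ solves \eqref{eq:V}.

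By \eqref{eq:shift} and $\Gamma\geq0$, any solution of \eqref{eq:V} is at least $e^{-\beta t}\inf f$ on $[0,T]$, for $\beta$ large. The Lipschitz property of $\psi$ and Gronwall's lemma then give uniqueness. The same argument applies to \eqref{eq:v}, seen as an equation for $v$ alone, because the arguments of $\psi$ that involve $v$ are bounded below by $V_t(f+g)$. The flow property \eqref{eq:flow} follows from uniqueness, and \eqref{eq:equi} from monotonicity and \eqref{eq:sum}.

If $f_j\to f$ monotonically and boundedly in $\{f\geq\eps\}$, the limit of $V_tf_j$ solves \eqref{eq:V}, hence equals $V_tf$. A general bp-convergent sequence lies between $\inf_{i\geq j}f_i$ and $\sup_{i\geq j}f_i$.
\end{proof}

\begin{lem}\label{lem:kernel}
There are sub-Markov kernels $P_t$ on $S$ such that $P_te_{f,g}=e_{u_t(f,g),v_t(f,g)}$ for all $(f,g)\in\cT$ with $f\in B_{++}$.
\end{lem}
\begin{proof}
Fix $b>0$. For Borel $r,r':E\to[0,1]$, run the iteration above from the data $(b(1-r),\lambda(1-r'))$, with $\ell_0=b+\|\lambda\|$. We claim that each of $u^{(j)}_t$ and $v^{(j)}_t$ equals its value at $r=r'=0$ minus a positive series in $(r,r')$. This is trivial for $j=0$. It passes from $j$ to $j+1$ by \eqref{eq:increments}, since the kernels $\Pi^\beta$, $R^\beta$ and $\Pi^\beta-R^\beta$ in \eqref{eq:system} are non-negative.

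Fix $(\mu,n)\in S$. By the claim and the bound $v_t^{(j)}\leq\lambda$, the quantity $e^{-\mu(u^{(j)}_t)}(1-v^{(j)}_t/\lambda)^n$ is a positive series in $(r,r')$. It is at most $1$ at $r=r'=1$. So it equals $\int r^{n_1}(r')^{n_2}\pi(\dd n_1,\dd n_2)$ for a sub-probability $\pi$ on pairs of finite point measures. For $r=e^{-f/b}$ and $r'=1-g/\lambda$, this integral is $\int e_{f,g}(n_1/b,n_2)\dd\pi$.

Let $j\to\infty$ and then $b\to\infty$. Since $b(1-e^{-f/b})\uparrow f$, Lemma \ref{lem:solve} shows that the limit is $e_{u_t(f,g),v_t(f,g)}(\mu,n)$, and that this functional has the continuity required in Lemma A of the Appendix. That lemma provides the kernels.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Take $\lambda=1$ and $R_t=0$ for $t>0$. Then \eqref{eq:super} holds, $v_t(f,0)=0$ and $u_t(f,0)=V_tf\leq\ell_t$ with $\ell_0=\|f\|$. Let $Q_t(\mu,\cdot)$ be the first marginal of $P_t((\mu,0),\cdot)$.
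\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
By \eqref{eq:flow}, $(P_t)$ is a semigroup. For $f\in B_+$, define $(u_t,v_t)(f,g)$ as the decreasing limit of $(u_t,v_t)(f+\eps,g)$ as $\eps\downarrow0$. Then (a), \eqref{eq:sum}, \eqref{eq:flow} and \eqref{eq:equi} hold on all of $\cT$.

Under the last assumptions of the theorem, $\Pi_t\lambda\to\lambda$ and $0\leq\Pi_t\lambda-R_t\lambda\leq\|\lambda\|(1-R_t1)\to0$. By \eqref{eq:system}, $v_t(0,\lambda)\geq e^{-\beta t}R_t\lambda\to\lambda$. Since $u_t(0,\lambda)\geq0$ and $u_t(0,\lambda)+v_t(0,\lambda)=V_t\lambda\to\lambda$, property (c) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Statements 1 and 2 follow from (b) and Theorem B of the Appendix, applied to the projection $(\mu,n)\mapsto\mu$, with $\Lambda(\Delta,\cdot):=\delta_\Delta$. We now prove the equivalence.

\subsection{Necessity}
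Let $(P_t)$ be any Poissonian decomposition with intensity $\lambda$, and write $\bar e_{f,g}:=1-e_{f,g}$. The first lemma says that the progeny of one particle is controlled by the superprocess.

\begin{lem}\label{lem:dom}
Let $\Phi=\sum_ic_i\bar e_{f_i,g_i}$ be a finite linear combination which is non-negative on $S\cup\{\Delta\}$. Then
\[
\lambda(x)P_s\Phi(0,\delta_x)\leq\sum_ic_iV_s(f_i+g_i)(x).
\]
\end{lem}
\begin{proof}
The left-hand side equals $\sum_ic_iv_s(f_i,g_i)(x)$. On the other hand,
\[
\sum_ic_iu_s(f_i,g_i)(x)=\lim_{\eps\downarrow0}\eps^{-1}P_s\Phi(\eps\delta_x,0)\geq0 .
\]
We conclude by \eqref{eq:sum}.
\end{proof}

Fix $k_0$ for which (c) holds, and abbreviate $(u_t,v_t):=(u_t,v_t)(0,\lambda_{k_0})$. By \eqref{eq:sum}, both functions are bounded by a constant $\ell\geq1$ for $t\leq2$. Set
\[
\bar v:=\int_0^1v_t\,\dd t,\qquad w_\alpha:=(\bar v-\alpha\lambda)^+,\quad\alpha\in(0,1).
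\]
Then $\bar v\leq\lambda\wedge\ell$, and $\bar v>0$ everywhere by (c).

\begin{lem}\label{lem:sub}
There is a constant $C$ such that $w_\alpha\leq\Pi_sw_\alpha+Cs/\alpha^2$ for all $s\geq0$ and $\alpha\in(0,1)$.
\end{lem}
\begin{proof}
As $w_\alpha\leq\ell$, we may assume $s\leq1$. Put $k:=\ell/\alpha$ and $q_t:=v_t/\lambda_k\in[0,1]$ for $t\leq1$. Let $\phi:=(\int_0^1q_t\dd t-\alpha)^+$. Then $\lambda_k\phi=w_\alpha$, since both sides vanish on $\{\lambda>k\}$.

Let $\mu\in M$ and $z:=1-e^{-\ell\mu(1)}$. For every point measure $n'$ with $j<\infty$ atoms,
\begin{equation}\label{eq:key}
\int_0^1\big[1-e^{-\mu(u_t)}(1-q_t)^{n'}\big]\dd t-\alpha\leq\big[1-(1-\phi)^{n'}\big]+\frac{z^2}{4\alpha}+z\ind_{\{j\geq1\}}+\big[4(1-2^{-j})-2\,\ind_{\{j\geq1\}}\big].
\end{equation}
Indeed, the four terms on the right are non-negative. If $j=0$, the left-hand side is at most $z-\alpha\leq z^2/(4\alpha)$. If $n'=\delta_{x'}$, it is at most $z+\phi(x')$. If $j\geq2$, it is at most $1$, while the last bracket is at least $1$.

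Now take $(\mu,n)\in S$, and obtain $n'$ by keeping each atom $x'$ of $n$ independently with probability $\lambda_k(x')/\lambda(x')$. Then $n'$ is a.s.\ finite, and $(1-q)^{n'}$ has mean $(1-\lambda_kq/\lambda)^n$ for every $q:E\to[0,1]$. Averaging \eqref{eq:key} gives
\begin{equation}\label{eq:key2}
\int_0^1\bar e_{u_t,v_t}\dd t-\alpha\leq\Phi,
\end{equation}
where $\Phi$ is the non-negative function
\[
\Phi:=\bar e_{0,w_\alpha}+\frac1{4\alpha}\big(2\bar e_{\ell,0}-\bar e_{2\ell,0}\big)+\big(\bar e_{\ell,0}+\bar e_{0,\lambda_k}-\bar e_{\ell,\lambda_k}\big)+\big(4\bar e_{0,\lambda_k/2}-2\bar e_{0,\lambda_k}\big).
\]
Inequality \eqref{eq:key2} also holds at $\Delta$, where $\Phi\geq1$.

Integrate \eqref{eq:key2} against $\lambda(x)P_s((0,\delta_x),\cdot)$. By the semigroup property, the left-hand side becomes
\[
\int_0^1v_{s+t}\dd t-\alpha\lambda\geq\bar v-\alpha\lambda-\ell s .
\]
For the right-hand side we use Lemma \ref{lem:dom}, and then replace $V_s$ by $\Pi_s$. By \eqref{eq:VPi}, this costs at most $C(\alpha^{-1}+k^2)s\leq Cs/\alpha^2$. Since $\Pi_s$ is linear, each of the three parentheses in $\Phi$ then contributes zero. Hence $\bar v-\alpha\lambda\leq\Pi_sw_\alpha+Cs/\alpha^2$, and it remains to take the positive part.
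\end{proof}

\begin{proof}[Proof that i) implies ii)]
For $p\in\{4,8\}$, set
\[
\omega_p:=\lambda\,(\bar v/\lambda)^p=p(p-1)\int_0^1w_\alpha\,\alpha^{p-2}\dd\alpha .
\]
These functions are bounded and strictly positive, and $\lambda=\omega_4^2/\omega_8$. Lemma \ref{lem:sub} gives $\omega_p\leq\Pi_s\omega_p+Cs$. By Lemma \ref{lem:E}, the functions $h_1:=\hat\omega_4^2$ and $h_2:=\hat\omega_8$ are strictly positive elements of $\cE$, and $\lambda(\xi_s)\to h_1(x)/h_2(x)$ in $\mathbf P_x$-probability as $s\downarrow0$. Thus $\Pi_s\lambda_k\to(h_1/h_2)\wedge k$.

On the other hand, (c), \eqref{eq:sum} and \eqref{eq:VPi} give $\Pi_s\lambda_k\to\lambda_k$ for all large integers $k$. Therefore $\lambda=h_1/h_2$.
\end{proof}

\subsection{Sufficiency}
We first show how to pass from the bounded intensities $\lambda_k$ to $\lambda$. We then build one pruning that suits all the $\lambda_k$.

\begin{lem}\label{lem:trunc}
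Let $\lambda$ be finely continuous. Let $R^1\leq R^2\leq\cdots$ be prunings with $R^k_t1\to1$ as $t\to0$, such that $(\lambda_k,R^k,D)$ satisfies \eqref{eq:super} for every integer $k\geq1$. Denote by $(u^k,v^k)$ the pairs given by Theorem \ref{thm:construction}. Then $(u^k_t,v^k_t)(f,g)$ converges pointwise for every $(f,g)\in\cT$, and the limit defines a Poissonian decomposition with intensity $\lambda$.
\end{lem}
\begin{proof}
Let $k\geq\|g\|$, so that $g\leq\lambda_k$. Assume first $f\in B_{++}$ and put $y_t:=V_t(f+g)$. Fix $T$, and take $\beta$ large enough for both $k$ and $k+1$. On $[0,T]$, by \eqref{eq:system},
\[
v^k_t=e^{-\beta t}R^k_tg+\int_0^te^{-\beta s}R^k_s\,\Xi_k(y_{t-s},v^k_{t-s})\dd s,
\]
where, at the point $x$,
\[
\Xi_k(y,v):=\Gamma(y)+\Gamma(\lambda_k\ind_{D_x})-\Gamma\big(\lambda_k\ind_{D_x}+y-v\ind_{D_x}\big).
\]
For $0\leq v\leq y\wedge\lambda_k$, one has $0\leq\Xi_k(y,v)\leq\Xi_{k+1}(y,v)$, by \eqref{eq:bounds} and because the increments of $\Gamma$ are non-increasing. Moreover
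\[
\Xi_{k+1}(y_t,v^k_t)-\Xi_{k+1}(y_t,v^{k+1}_t)\leq C\|(v^k_t-v^{k+1}_t)^+\|,
\]
since $\Gamma$ is non-decreasing, and Lipschitz on bounded sets of functions larger than $y_t$. As $R^k\leq R^{k+1}$, Gronwall's lemma yields $v^k\leq v^{k+1}$. This extends to $f\in B_+$. Hence $v^k$ increases to a limit $v\leq\lambda$ and $u^k$ decreases to a limit $u\geq0$, which satisfy \eqref{eq:sum} and \eqref{eq:equi}.

The right-hand side of \eqref{eq:equi} does not depend on $k$, and $V_t$ is bp-continuous on $B_+$. Therefore
\begin{equation}\label{eq:joint}
(u^k_t,v^k_t)(f^k,g^k)\to(u_t,v_t)(f,g)\quad\text{whenever }(f^k,g^k)\to(f,g)\text{ in the bp sense and }g^k\leq\lambda_k .
\end{equation}
In particular \eqref{eq:flow} passes to the limit.

Given $(\mu,n)\in S$, start the $k$-th process from $(\mu,\ind_{\{\lambda\leq k\}}n)$, and erase at time $t$ the particles lying outside $\{\lambda\leq k\}$. This gives a sub-probability on $S$, under which the integral of $e_{f,g}$ is
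\[
e^{-\mu(u^k_t(f,g^k))}\big(1-\ind_{\{\lambda\leq k\}}v^k_t(f,g^k)/\lambda\big)^n,\qquad g^k:=g\ind_{\{\lambda\leq k\}}.
\]
By \eqref{eq:joint}, this converges to $e_{u_t(f,g),v_t(f,g)}(\mu,n)$. Lemma A provides kernels $P_t$ satisfying (a), first for $f\in B_{++}$ and then, by continuity, on all of $\cT$. They form a semigroup by \eqref{eq:flow}. Finally $0\leq u_t(0,\lambda_k)\leq u^k_t(0,\lambda_k)\to0$ and $V_t\lambda_k\to\lambda_k$ as $t\to0$, which gives (c).
\end{proof}

\begin{lem}\label{lem:pruning}
Under ii), there is a pruning with $R_t1\to1$ as $t\to0$ and such that
\begin{equation}\label{eq:pruning}
R_t1\leq e^{-ct},\qquad R_t\lambda+c\int_0^tR_s1\,\dd s\leq\lambda,\qquad t\geq0 .
\end{equation}
\end{lem}
\begin{proof}
We may assume $h_1,h_2\leq1$. Set $Y:=h_1(\xi)$, $Z:=h_2(\xi)$ and $W:=Y/Z=\lambda(\xi)$. The processes $Y$ and $Z$ are bounded c\`adl\`ag semimartingales. They are strictly positive, but their left limits may vanish. By \emph{drift} we mean the predictable finite variation part of a special semimartingale.

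\emph{Step 1: a dominating additive functional.} We use the Markovian form of the Doob--Meyer theorem, see \cite[Section 3]{CJPS}. If $\varphi\in B_+$ is $1$-excessive, there is an increasing predictable additive functional $A^\varphi$ such that $\varphi(\xi_t)-\int_0^t\varphi(\xi_s)\dd s+A^\varphi_t$ is a martingale under every $\mathbf P_x$.

By Lemma \ref{lem:E}, each of $h_1,h_2,h_1^2,h_2^2$ is a difference of two such functions. Let $A_t:=C(t+\sum_\varphi A^\varphi_t)$, the sum running over these eight functions. For $C$ large, $\dd A$ dominates $\dd t$ and the total variation of the drifts of $Y$ and $Z$. It also dominates the compensators of $[Y]$ and $[Z]$, because $\dd[Y]=\dd(Y^2)-2Y_-\dd Y$.

\emph{Step 2: the killing.} Define
\[
T_j:=\inf\{t:Y_t\wedge Z_t<1/j\},\qquad T_\infty:=\lim_jT_j,\qquad J:=\inf\{t>0:Z_t<Z_{t-}/2\},
\]
\[
K_t:=(8+c)\int_{(0,t]}\frac{\dd A_s}{Y_{s-}Z_{s-}^2},\qquad m_t:=e^{-K_t}\ind_{\{t<J\wedge T_\infty\}},\qquad R_tf(x):=\mathbf E_x[m_tf(\xi_t)].
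\]
The event $\{t<J\wedge T_\infty\}$ means that $\inf_{[0,t]}Y\wedge Z>0$ and that $Z\geq Z_-/2$ on $(0,t]$. So $m$ is a right-continuous multiplicative functional, with $m_0=1$ and $m_t\leq e^{-ct}$. Hence $(R_t)$ is a semigroup, $R_t\leq e^{-ct}\Pi_t$, and $R_t1\to1$.

Let us check that it is Borel. Under each $\mathbf P_x$, the variable $A^\varphi_t$ is the weak $L^1$ limit of the discrete compensators along the dyadic partitions of $[0,t]$, see \cite{Rao}. These are measurable for $\cF^0:=\sigma(\xi_s,s\geq0)$ and do not depend on $x$. Thus $x\mapsto\mathbf E_x[A_t\ind_F]$ is Borel for $F\in\cF^0$. As $\cF^0$ is countably generated, conditioning on finite partitions and passing to the limit gives a version of $A_t$ that is jointly measurable in $x$ and the path. Now $m_t$ is a measurable function of the values of $A,Y,Z$ at rational times, so $R_tf$ is Borel. Joint measurability follows from right-continuity in $t$ for continuous $f$.

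\emph{Step 3: the inequality.} Fix $x$ and $j$. On $(0,T_j]$, It\^o's formula reads
\[
\dd W=\frac{\dd Y-W_-\dd Z}{Z_-}+\frac{W\,\dd[Z]-\dd[Y,Z]}{Z_-^2}.
\]
Let $W^\dagger:=W\ind_{[0,J)}$. Strictly before $J$ one has $W\leq2/Z_-$. At time $J$, the jump of $W^\dagger$ is $-W_-$, while that of the first term above is $(Y-W_-Z)/Z_-\geq-W_-$. Consequently, on $(0,T_j\wedge J]$,
\[
\dd W^\dagger\leq\frac{\dd Y-W_-\dd Z}{Z_-}+3\,\frac{\dd[Y]+\dd[Z]}{Z_-^3}.
\]
The process $W^\dagger$ stopped at $T_j$ is bounded. Since $W_-\leq1/Z_-$, its drift is at most $8Z_-^{-3}\dd A$ on $(0,T_j\wedge J]$, and it is zero afterwards. On the same interval,
\[
W_-\dd K=(8+c)Z_-^{-3}\dd A\geq8Z_-^{-3}\dd A+c\,\dd t .
\]
As $K$ is predictable and increasing, $\dd(e^{-K}W^\dagger)=e^{-K}\dd W^\dagger+W^\dagger_-\dd(e^{-K})$ and $\dd(e^{-K})\leq-e^{-K}\dd K$. Hence $e^{-K_t}W^\dagger_t+c\int_0^{t\wedge J}e^{-K_s}\dd s$, stopped at $T_j$, is a supermartingale. It follows that
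\[
\mathbf E_x\Big[e^{-K_t}W_t\ind_{\{t<J\wedge T_j\}}+c\int_0^{t\wedge J\wedge T_j}e^{-K_s}\dd s\Big]\leq\lambda(x).
\]
Letting $j\to\infty$ gives \eqref{eq:pruning}.
\end{proof}

\begin{proof}[Proof that ii) implies i)]
The function $\lambda$ is finely continuous. Let $R$ be as in Lemma \ref{lem:pruning} and $k\geq1$. Then
\[
R_t\lambda_k+c\int_0^tR_s1\,\dd s\leq\lambda_k .
\]
This follows from the second inequality of \eqref{eq:pruning} on $\{\lambda\leq k\}$, and from the first one on $\{\lambda>k\}$. By \eqref{eq:shift2}, the pruning $\tilde R_t:=e^{-ct}R_t$ satisfies
\[
\tilde R_t\lambda_k+\int_0^t\tilde R_s\big[c(1+\lambda_k)\big]\dd s\leq\lambda_k .
\]
Take for $D$ the diagonal. For the intensity $\lambda_k$, \eqref{eq:growth} gives
\[
-\psi^D(0,0)(x)=-\psi(\lambda_k\ind_{\{x\}})(x)\leq c(1+\lambda_k(x)).
\]
So $(\lambda_k,\tilde R,D)$ satisfies \eqref{eq:super} for every $k\geq1$, and Lemma \ref{lem:trunc} applies with $R^k=\tilde R$.
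\end{proof}

\section{Proofs of Theorem \ref{thm:auto} and Corollaries \ref{cor:examples} and \ref{cor:feller}}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:auto}: autonomous skeletons}
If the skeleton is autonomous, then $V_t\lambda_k=v_t(0,\lambda_k)\leq\lambda$ for all $k$, and $\lambda$ is finely continuous by Theorem \ref{thm:main}.

Conversely, assume that $\lambda$ is finely continuous and $V_t\lambda\leq\lambda$. Let $k\geq1$, $\chi_k:=(\lambda-k+1)^+\wedge1$ and $\theta:=2(e^c-1)$. For $h\leq1$, Proposition \ref{prop:super} gives $V_h\lambda_k\leq\lambda\wedge(k+\theta hk)$. Hence
\[
\Pi_h\lambda_k-\int_0^h\Pi_s\psi(V_{h-s}\lambda_k)\dd s\leq\lambda_k+\theta h\chi_k\lambda_k .
\]
Take $h=t/j$, apply $\Pi_{ih}$, sum over $0\leq i<j$, and let $j\to\infty$. As $s\to0$, $V_s\lambda_k\to\lambda_k$ in the bp sense. Also $s\mapsto\Pi_s(\chi_k\lambda_k)(x)$ is bounded and right-continuous, hence Riemann integrable. We obtain
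\[
\Pi_t\lambda_k-\int_0^t\Pi_s\big[\psi(\lambda_k)+\theta\chi_k\lambda_k\big]\dd s\leq\lambda_k .
\]
So $\lambda_k(\xi_t)-\int_0^t[\psi(\lambda_k)+\theta\chi_k\lambda_k](\xi_s)\dd s$ is a right-continuous supermartingale. Let $R^k$ be the semigroup of $\xi$ killed at rate $\theta\chi_k$. Integration by parts shows that $(\lambda_k,R^k,E\times E)$ satisfies \eqref{eq:super}. Since $\chi_k$ decreases in $k$, Lemma \ref{lem:trunc} provides a decomposition.

It remains to show that $u_t(0,g)=0$. Fix $T,\eps>0$, and write $(u^k_t,v^k_t)$ for the values at $(\eps,g)$. By \eqref{eq:V}, \eqref{eq:v} and the Feynman--Kac formula,
\[
u^k_t=\eps-\int_0^t\Pi_s\big[\psi(\lambda_k+u^k_{t-s})-\psi(\lambda_k)-\theta\chi_kv^k_{t-s}\big]\dd s .
\]
For $t\leq T$, the function $V_t0$ is uniformly bounded and at most $V_t\lambda\leq\lambda$. So $V_t0\leq\lambda_k$ for large $k$. The increments of $\psi$ being non-decreasing by Lemma \ref{lem:series}, we get
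\[
\psi(\lambda_k+u^k_t)-\psi(\lambda_k)\geq\psi(V_t0+u^k_t)-\psi(V_t0).
\]
Add the equation of $V_t0$ to that of $u^k_t$, apply \eqref{eq:shift} with a large $\beta$ independent of $k$, use the last inequality, and let $k\to\infty$. Since $\chi_k\to0$, the function $y_t:=V_t0+u_t(\eps,g)$ satisfies
\[
y_t\leq e^{-\beta t}\eps+\int_0^t\Pi^\beta_s\Gamma(y_{t-s})\dd s .
\]
The function $V_t\eps$ satisfies the corresponding equality and is bounded away from zero on $[0,T]$. Thus $\Gamma(y_t)-\Gamma(V_t\eps)\leq C\|(y_t-V_t\eps)^+\|$, and Gronwall's lemma gives $y_t\leq V_t\eps$. Therefore $u_t(0,g)\leq V_t\eps-V_t0$, which tends to $0$ as $\eps\to0$. \qed

\subsection{Proof of Corollary \ref{cor:examples}: the two examples}
Suppose that there are functions $\chi_j\geq0$, $j\geq1$, such that $\chi_j\in\cE$, $\chi_j\lambda\in\cE$ and $\bigcup_j\{\chi_j>0\}=E$. Then ii) holds with $h_2=\sum_jc_j\chi_j$ and $h_1=\lambda h_2$, for small enough $c_j>0$, because a uniformly convergent sum of $1$-excessive functions is $1$-excessive.

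1. A continuous function on $\R$ is a difference of convex functions if and only if its second derivative is a Radon measure. This class is stable under products and under division by a strictly positive element. A bounded $1$-excessive function $\varphi$ is continuous and $\varphi-\varphi''/2\geq0$ in the sense of distributions. So ii) implies that $\lambda$ is in the class. Conversely, a compactly supported $h$ in the class is the $1$-potential of the finite signed measure $h-h''/2$, hence $h\in\cE$. It suffices to take smooth compactly supported functions $\chi_j$.

2. Here $\varphi\geq0$ is $1$-excessive if and only if $e^{-t}\varphi(t)$ is non-increasing and right-continuous. So the elements of $\cE$ are right-continuous with locally bounded variation, and $\cE$ contains all such functions with compact support. Under ii), $h_2$ is bounded away from zero on a right neighbourhood of each point, which gives necessity. Conversely, by the Lindel\"of property of the lower limit topology, $\R_+$ is covered by countably many bounded intervals $[t_j,t_j')$ on which $\lambda$ has bounded variation. Take $\chi_j=\ind_{[t_j,t_j')}$. \qed

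\subsection{Proof of Corollary \ref{cor:feller}: the Feller case}
One has $R_t\lambda-\lambda=\int_0^tR_s(\sA\lambda-\theta\lambda)\dd s\leq\int_0^tR_s\psi(\lambda)\dd s$. So Theorem \ref{thm:construction} gives a Poissonian decomposition.

The space $S$ is locally compact for the weak topology. Let $f,g$ be continuous with $f>0$ and $0<g<\lambda$. By the Stone--Weierstrass theorem, the corresponding functions $e_{f,g}$ span a dense subspace of $C_0(S)$. The iterates in the proof of Lemma \ref{lem:solve} are continuous in $(t,x)$. They satisfy $u_t^{(j)}\geq e^{-\beta t}\inf f$ for $j\geq1$, so they converge uniformly, by the Lipschitz property of $\psi$. Hence $u_t$ and $v_t$ are continuous in $(t,x)$, and they are strictly positive by \eqref{eq:system}. It follows that $P_te_{f,g}\in C_0(S)$ and that $P_te_{f,g}\to e_{f,g}$ pointwise as $t\to0$. Thus $(P_t)$ is Feller.

Let $\zeta$ be the lifetime, let $F\in\cF^X_\tau$, and put $\tau_j:=2^{-j}(\lfloor2^j\tau\rfloor+1)$. Summing statement 2 of Theorem \ref{thm:main} over the values of $\tau_j$ gives
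\[
\mathbb E\big[(1-g/\lambda)^{L_{\tau_j}};F,\ \tau_j<\zeta\big]=\mathbb E\big[e^{-X_{\tau_j}(g)};F,\ \tau_j<\zeta\big].
\]
For continuous $g$, right-continuity of the paths allows us to let $j\to\infty$, as in \cite[Appendix]{FH}. The resulting identities determine the conditional law of $L_\tau$. \qed

\section*{Appendix}

The following lemma adapts the usual continuity theorem for Laplace functionals, see \cite{Fitz} and \cite[Chapter 1]{Li}. Let $\cT^\circ:=\{(f,g)\in\cT:f\in B_{++}\}$.

\begin{lemA}
Let $\Phi:\cT^\circ\to[0,1]$ belong to the closure, for pointwise convergence, of the set of functionals $(f,g)\mapsto\pi(e_{f,g})$, where $\pi$ is a sub-probability on $S$. Assume that $\Phi$ is bp-continuous on $\{f\geq\eps\}$ for each $\eps>0$. Then there is a unique sub-probability $\pi$ on $S$ such that $\Phi(f,g)=\pi(e_{f,g})$ on $\cT^\circ$. If $\Phi$ depends measurably on a parameter, so does $\pi$.
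\end{lemA}
\begin{proof}
For $\phi\in B_{++}$, put $g_\phi:=\lambda(1-e^{-\phi/\lambda})\leq\phi$. Then $e_{f,g_\phi}(\mu,n)=e^{-\mu(f)-\mu'(\phi)}$ with $\mu'=n/\lambda$. By the Borel isomorphism theorem, $E$ carries a compact metrisable topology with the same Borel sets. If $f,\phi>0$ are continuous for this topology, the function $e^{-\mu(f)-\mu'(\phi)}$ belongs to $C_0(M\times M)$. By vague compactness, there is a sub-probability $\pi$ on $M\times M$ such that
\[
\Phi(f,g_\phi)=\int e^{-\mu(f)-\mu'(\phi)}\pi(\dd\mu,\dd\mu')
\]
for all such $f,\phi$. By bp-continuity of both sides, this extends to all $f,\phi\in B_{++}$.

Let $F\subset\{\lambda\leq k\}$ be Borel. The function $s\mapsto\Phi(1,g_{1+s\lambda\ind_F})$, $s>0$, is a pointwise limit of Laplace transforms of sub-probabilities on $\Z_+$, hence is itself such a transform. So $\mu'(\lambda\ind_F)\in\Z_+$ for $\pi$-a.e.\ $(\mu,\mu')$. Letting $F$ run over a countable generating algebra of each set $\{\lambda\leq k\}$, we see that $\pi$ is carried by $S$.

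A general $g$ is the bp-limit of $g_{(\phi+1/j)\wedge j}$, where $\phi:=-\lambda\log(1-g/\lambda)\in[0,\infty]$. This gives the identity on $\cT^\circ$. Uniqueness and measurability follow from the monotone class theorem.
\end{proof}

\begin{theoB}[Rogers and Pitman, Theorem 2 in \cite{RP}]
Let $(P_t)$ and $(Q_t)$ be Markov semigroups on measurable spaces $S$ and $S'$, and let $\phi:S\to S'$ be measurable. Let $\Lambda$ be a Markov kernel from $S'$ to $S$ such that the image of $\Lambda(y,\cdot)$ under $\phi$ is $\delta_y$ for every $y$, and $\Lambda P_t=Q_t\Lambda$ for every $t$. If $\mathbf X$ is Markov with semigroup $(P_t)$ and initial law $\Lambda(y,\cdot)$, then $\phi(\mathbf X)$ is Markov with semigroup $(Q_t)$ and starts from $y$. Moreover, the law of $\mathbf X_t$ given $(\phi(\mathbf X_s),s\leq t)$ is $\Lambda(\phi(\mathbf X_t),\cdot)$.
\end{theoB}

\end{document}
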